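\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theoremJL}{Theorem (Jager--Liardet)}
\newtheorem*{theoremDS}{Theorem (Duffin--Schaeffer)}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Heavy sets of rotations for intervals of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A point of the circle is heavy if every initial segment of its orbit under rotation by $\theta$ visits $[0,\beta]$ with frequency at least $\beta$. For every irrational $\theta$ and every $\beta\in(0,1)$ we write down the set of heavy points explicitly, up to a subset of one orbit, and compute its Hausdorff dimension. If $\beta$ is rational with denominator $m$, the dimension is $1.18811\ldots/\psi(m)$ for almost every $\theta$, where $\psi$ is Dedekind's function. In particular, the constant whose existence Ralston proved for $\beta=1/2$ is $0.39603\ldots$. If $\beta$ is irrational, the set is countable for every $\theta$ and is a single point for almost every $\theta$.
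\end{abstract}

\maketitle

\section{Introduction}

Fix an irrational $\theta\in(0,1)$ and a length $\beta\in(0,1)$. On $X=\R/\Z$ put
\[f=\chi_{[0,\beta]}-\beta,\qquad S_n(x)=\sum_{i=0}^{n-1}f(x+i\theta).\]
The \emph{heavy} and \emph{strictly heavy} sets are
\[H_{\theta,\beta}=\{x\in X: S_n(x)\ge 0\text{ for all }n\ge1\},\]
\[H^*_{\theta,\beta}=\{x\in X: S_n(x)>0\text{ for all }n\ge1\}.\]

A lemma of Peres \cite{Peres} shows that heavy points exist. For $\beta=1/2$, Ralston \cite{Ralston} proved that there is exactly one strictly heavy point, that $\dim_H H_{\theta,1/2}$ equals a constant $c\in(0,1)$ for almost every $\theta$, and that each dimension in $[0,1]$ occurs for a dense set of $\theta$. His renormalization is specific to the half circle, and $c$ appears as a ratio of two integrals which is not evaluated. For general targets, Peres and Ralston \cite{PR} bounded the lower box dimension of the strictly heavy set from above. For an interval of typical length their bound is $1/2$. The orbit of the particular point $0$ has been studied with regard to heaviness \cite{BR}, one-sided boundedness \cite{DupainSos,YZ}, and the extreme values of $S_n$ \cite{RS}.

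We treat all $\theta$ and all $\beta$. Let $\theta=[a_1,a_2,\ldots]$ have convergents $p_k/q_k$, starting from $p_0/q_0=0/1$, and let $\{\cdot\}$ denote the fractional part. Define
\[\delta_k=q_k\theta-p_k,\qquad R=\{k\ge0: q_k\beta\in\Z\},\]
\[x^*=\beta-\sum_{k=0}^\infty a_{k+1}\delta_k\{q_k\beta\},\qquad
K=\Big\{x^*-\sum_{k\in R}j_k\delta_k:\ j_k\in\{0,1,\ldots,a_{k+1}\}\Big\}.\]
If $\beta$ is irrational, then $R$ is empty and $K=\{x^*\}$.

\begin{theorem}\label{thm:structure}
For every irrational $\theta$ and every $\beta\in(0,1)$, the point $x^*$ is strictly heavy, $K\subset H_{\theta,\beta}$, and $H_{\theta,\beta}\setminus K$ is contained in a single orbit of the rotation. If $\beta$ is rational, $H_{\theta,\beta}\setminus K$ is contained in the forward orbit of $x^*$.
\end{theorem}

\begin{theorem}\label{thm:dimension}
Let $\beta$ be rational, with denominator $m$ in lowest terms. For every irrational $\theta$,
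\[\dim_H H_{\theta,\beta}=\liminf_{k\to\infty}\frac{1}{\log q_k}\sum_{\substack{0\le i<k\\ m\mid q_i}}\log(a_{i+1}+1).\]
Each value in $[0,1]$ is taken on a dense set of $\theta$.
\end{theorem}

\begin{theorem}\label{thm:typical}
Fix $\beta\in(0,1)$. If $\beta$ is rational with denominator $m$, then for almost every $\theta$
\[\dim_H H_{\theta,\beta}=\frac{12}{\pi^2\,\psi(m)}\sum_{n=2}^\infty\log n\,\log\frac{n^2}{n^2-1},\qquad \psi(m)=m\prod_{\substack{p\mid m\\ p\ \mathrm{prime}}}\Big(1+\frac1p\Big).\]
If $\beta$ is irrational, then $H_{\theta,\beta}=\{x^*\}$ for almost every $\theta$.
\end{theorem}

\begin{corollary}\label{cor:half}
The constant and the strictly heavy point of \cite{Ralston} are
\[c=\frac4{\pi^2}\sum_{n=2}^\infty\log n\,\log\frac{n^2}{n^2-1}=0.39603\ldots,\qquad
x^*=\frac\theta2+\frac12\sum_{\substack{k\ge0\\ q_k\ \mathrm{even}}}a_{k+1}\delta_k.\]
\end{corollary}

Countability in the irrational case extends beyond single intervals.

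\begin{theorem}\label{thm:unions}
Let $A\subset X$ be a finite union of intervals whose total length $|A|$ is irrational. For every irrational $\theta$, the heavy set of $\chi_A-|A|$ is countable.
\end{theorem}

The closest precedent for the shape of $K$ comes from knot theory. For rational rotations with periodic sums, Greene and Luecke \cite{GL} showed that the number of minima in a period is a product of factors $a+1$, one for each step of the Euclidean algorithm at which a divisibility condition holds. They did so by confining the minima to successively shorter intervals and arranging them in arithmetic progressions. Section \ref{sec:structure} is a counterpart of their result for irrational rotations and has the same two ingredients, although it does not rely on their paper. The formula for $x^*$ and the control of $H_{\theta,\beta}\setminus K$ come from a recursion proved in Section \ref{sec:induction}. The last section contains examples.

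\section{The Inductive Procedure}\label{sec:induction}

Put $p_{-1}=1$, $q_{-1}=0$, $\delta_{-1}=-1$ and $\eta_k=|\delta_k|=(-1)^k\delta_k$. For $k\ge0$ we have the standard relations
\begin{equation}\label{eq:cf}
\delta_{k+1}=a_{k+1}\delta_k+\delta_{k-1},\qquad \eta_{k-1}=a_{k+1}\eta_k+\eta_{k+1},\qquad \frac1{2q_k}<\eta_{k-1}\le\frac1{q_k}.
\end{equation}
Let $\Gamma=\Z\theta+\Z\subset\R$, and for $k\ge0$ let
\[\Gamma_k=\{i\theta-r:\ 0\le i<q_k,\ r\in\Z\}.\]
By the best approximation property of convergents,
\begin{equation}\label{eq:sep}
\text{distinct points of $\Gamma_k$ are at least $\eta_{k-1}$ apart.}
\end{equation}

For $k\ge-1$ define a homomorphism $\ell_k:\Gamma\to\Z$ by $\ell_k(i\theta-r)=ip_k-rq_k$. The recursion for convergents and the identity $q_kp_{k+1}-p_kq_{k+1}=(-1)^k$ give, for $k\ge0$,
\begin{equation}\label{eq:ell}
\ell_{k+1}=a_{k+1}\ell_k+\ell_{k-1},\qquad \ell_k(\eta_k)=0,\qquad \ell_{k+1}(\eta_k)=1.
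\end{equation}

\begin{lemma}\label{lem:order}
For $k\ge0$, the map $\ell_k$ is an increasing bijection from $\Gamma_k$ onto $\Z$.
\end{lemma}
\begin{proof}
It is a bijection because $p_k$ and $q_k$ are coprime. Moreover $q_k(i\theta-r)=\ell_k(i\theta-r)+i\delta_k$, and the numbers $i\delta_k$ with $0\le i<q_k$ lie in an interval of length less than one.
\end{proof}

To avoid special cases at discontinuities, we replace each real $x$ by two \emph{split points} $x^-$ and $x^+$, placed immediately to its left and right. A split point is thus strictly larger or strictly smaller than any given real number. Translations act by $x^\pm+t=(x+t)^\pm$, functions are evaluated at $x^\pm$ as one-sided limits, and we say that $x^\pm$ \emph{lies over} $x$. Sets of split points modulo one are identified with periodic sets on the line.

The split points modulo one form a compact space. Indeed, any sequence has a monotone subsequence, and along it each step function is eventually equal to its value at one limiting split point.

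Put $S_0=0$ and $S_{-n}(x)=-S_n(x-n\theta)$, so that
\begin{equation}\label{eq:cocycle}
S_{n+j}(x)=S_n(x)+S_j(x+n\theta)\qquad(n,j\in\Z).
\end{equation}
For the rest of this section $x$ is a split point on the line. We say that $x$ \emph{turns at level $k$} if
\[S_{q_k}(x-\delta_k)<S_{q_k}(x).\]
Let $e_k=0$ for even $k$, and $e_k=\beta$ for odd $k$.

\begin{lemma}\label{lem:turn}
If $x$ turns at level $k$, then $S_{q_k}(x)-S_{q_k}(x-\delta_k)=1$, and $x$ lies between $\alpha$ and $\alpha+\delta_k$ for some $\alpha\in e_k-\Gamma_k$.
\end{lemma}
\begin{proof}
Let $N(J)$ be the number of points of $x+\Gamma_k$ in an interval $J$. Then
\[S_{q_k}(x)-S_{q_k}(x-\delta_k)=N\big((0,\beta)\big)-N\big((\delta_k,\beta+\delta_k)\big).\]
For even $k$ this equals $N((0,\eta_k))-N((\beta,\beta+\eta_k))$. For odd $k$ it equals $N((\beta-\eta_k,\beta))-N((-\eta_k,0))$. By \eqref{eq:sep} each of these four counts is $0$ or $1$. A positive difference therefore equals $1$, and then the first count is $1$, which is the second assertion.
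\end{proof}

We now follow the points of $x+\Gamma_k$ nearest to the two ends of the target. Define
\[u_k=\min\{\gamma\in\Gamma_k:x+\gamma>0\},\qquad v_k=\max\{\gamma\in\Gamma_k:x+\gamma<\beta\},\]
and $n_k=S_{q_k}(x)+q_k\beta-1$ for $k\ge0$. Put $n_{-1}=0$. The number of points of $x+\Gamma_k$ in $(0,\beta)$ is $n_k+1$, so Lemma \ref{lem:order} gives
\begin{equation}\label{eq:count}
n_k=\ell_k(v_k-u_k).
\end{equation}
This holds also when there are no such points, as $v_k$ is then the predecessor of $u_k$ in $\Gamma_k$. If $x$ turns at level $k$, Lemma \ref{lem:turn} shows that
\begin{equation}\label{eq:locate}
x+u_k\in(0,\eta_k)\quad(k\text{ even}),\qquad x+v_k\in(\beta-\eta_k,\beta)\quad(k\text{ odd}).
\end{equation}

\begin{proposition}\label{prop:recursion}
Suppose that $x$ turns at level $k$. If $k\ge1$, suppose that it also turns at level $k-1$. If $k=0$, suppose that $0<x<\beta$. Then, with $c_k=n_{k+1}-a_{k+1}n_k-n_{k-1}$,
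\[(u_{k+1},v_{k+1})=\begin{cases}(u_k,\ v_k+c_k\eta_k)&(k\text{ even}),\\ (u_k-c_k\eta_k,\ v_k)&(k\text{ odd}).\end{cases}\]
\end{proposition}
\begin{proof}
We first use only the turn at level $k$, and prove the formula with some integer $b$ in place of $c_k$. Let $k$ be even. Points of $\Gamma_{k+1}\supset\Gamma_k$ are at least $\eta_k$ apart, so \eqref{eq:locate} gives $u_{k+1}=u_k$. Dividing the coefficient of $\theta$ in $v_{k+1}$ by $q_k$, write $v_{k+1}=\gamma+j\delta_k$ with $\gamma\in\Gamma_k$ and $j\ge0$. The points $\gamma,\gamma+\delta_k,\ldots,\gamma+j\delta_k$ belong to $\Gamma_{k+1}$, and by \eqref{eq:sep} they are consecutive there. Since $\gamma\le v_k\le v_{k+1}$, the point $v_k$ is one of them. Hence $v_{k+1}-v_k\in\Z\eta_k$. For odd $k$, exchange $u$ and $v$ and reverse the order.

Write $w_k=v_k-u_k$. In both cases $w_{k+1}=w_k+b\eta_k$. If $k\ge1$, the turn at level $k-1$ gives in the same way $w_k-w_{k-1}\in\Z\eta_{k-1}$, so $\ell_{k-1}(w_k)=n_{k-1}$ by \eqref{eq:ell} and \eqref{eq:count}. If $k=0$, this equality holds because $w_0=0$. Therefore
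\[n_{k+1}=\ell_{k+1}(w_k)+b=a_{k+1}\ell_k(w_k)+\ell_{k-1}(w_k)+b=a_{k+1}n_k+n_{k-1}+b.\qedhere\]
\end{proof}

\section{Structure of the Set of Lowest Points}\label{sec:structure}

Call a split point $x$ \emph{lowest} if $S_n(x)\ge0$ for all $n\in\Z$, and let $M$ be the set of lowest points. For $x\in M$, \eqref{eq:cocycle} gives
\begin{equation}\label{eq:lowest}
x+n\theta\in M\iff S_n(x)=0,\qquad\text{and}\qquad S_{q_k}(x-\delta_k)\le0\le S_{q_k}(x).
\end{equation}
If $k\notin R$, then $S_{q_k}$ never vanishes, so every lowest point turns at level $k$. Note that $0\notin R$. Also, $R$ contains no two consecutive integers, because consecutive denominators are coprime.

\begin{lemma}\label{lem:nonempty}
$M$ is not empty.
\end{lemma}
\begin{proof}
This is a two-sided form of the lemma in \cite{Peres}. If $M$ were empty, compactness would give $N$ such that every split point $x$ has $S_n(x)<0$ for some $|n|\le N$. These sums take finitely many values, so in fact $S_n(x)\le-\epsilon$ for a fixed $\epsilon>0$. Iterating with \eqref{eq:cocycle}, we find for every $j$ an integer $n$ with $|n|\le jN$ and $S_n(x)\le-j\epsilon$. But $S_n(x)=o(|n|)$ by uniform distribution.
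\end{proof}

\begin{lemma}\label{lem:progression}
Let $k\in R$. Every maximal arithmetic progression of difference $\delta_k$ in $M$ has exactly $a_{k+1}+1$ terms. The function $S_{q_k}$ is positive at the last term and zero at the others. Each $S_{q_i}$ with $i<k$ is constant on the progression.
\end{lemma}
\begin{proof}
Since $k-1\notin R$, Lemma \ref{lem:turn} shows that $M$ is covered by the open intervals with endpoints $\alpha_0$ and $\alpha_0+\delta_{k-1}$, where $\alpha_0\in e_{k-1}-\Gamma_{k-1}$. By \eqref{eq:sep}, the gaps between these intervals have length at least $\eta_{k-2}-\eta_{k-1}\ge\eta_k$. The progression therefore stays in one of them, say $I$. Write its terms as $x_j=x_0+j\delta_k$ for $0\le j\le N$. As $|I|=\eta_{k-1}$, we have $N\le a_{k+1}$.

The function $S_{q_k}$ is integer valued. By \eqref{eq:lowest} and maximality,
\[S_{q_k}(x_0-\delta_k)\le-1,\qquad S_{q_k}(x_j)=0\quad(0\le j<N),\qquad S_{q_k}(x_N)\ge1.\]
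Thus $x_0$ and $x_N$ turn at level $k$, and $N\ge1$ because a turn raises $S_{q_k}$ by only one. Lemma \ref{lem:turn} gives $\alpha,\alpha'\in e_k-\Gamma_k$, with $\alpha$ between $x_0-\delta_k$ and $x_0$, and $\alpha'$ between $x_{N-1}$ and $x_N$. So $\alpha'\in I$, the difference $\alpha'-\alpha$ is nonzero with the sign of $\delta_k$, and
\begin{equation}\label{eq:alphas}
\eta_{k-1}\le|\alpha'-\alpha|\le(N+1)\eta_k<\eta_{k-1}+\eta_k.
\end{equation}
In particular $N+1\ge\eta_{k-1}/\eta_k>a_{k+1}$, and hence $N=a_{k+1}$.

For $i<k$, the discontinuities of $S_{q_i}$ lie in $(e_{k-1}-\Gamma_{k-1})\cup(e_k-\Gamma_{k-1})$. We show that both sets miss $I$. The first does so by \eqref{eq:sep}, since it contains an endpoint of $I$. The second is a subset of $e_k-\Gamma_k$, whose only point in $I$ is $\alpha'$. Suppose that $\alpha'\in e_k-\Gamma_{k-1}$. Since $\Gamma_{k-1}+\delta_k-\delta_{k-1}\subset\Gamma_k$, the point
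\[\alpha''=\alpha'-(\delta_k-\delta_{k-1})\]
belongs to $e_k-\Gamma_k$. The number $\delta_k-\delta_{k-1}$ has the sign of $\delta_k$ and absolute value $\eta_{k-1}+\eta_k$. So \eqref{eq:alphas} gives $0<|\alpha-\alpha''|\le\eta_k$, contradicting \eqref{eq:sep}.
\end{proof}

For $k\ge0$ define
\[M_k=\{x\in M:S_{q_i}(x)>0\text{ for }0\le i<k\},\]
\[D_k=\Big\{\sum_{i\in R,\ i<k}j_i\delta_i:\ j_i\in\{0,\ldots,a_{i+1}\}\Big\},\qquad P_k=\prod_{i\in R,\ i<k}(a_{i+1}+1).\]
We have $a_{i+1}q_i=q_{i+1}-q_{i-1}$ and $a_{i+1}\eta_i=\eta_{i-1}-\eta_{i+1}$. Since $R$ omits $0$ and has no consecutive elements, telescoping gives
\begin{equation}\label{eq:telescope}
\sum_{i\in R,\ i<k}a_{i+1}q_i<q_k,\qquad \sum_{i\in R,\ i\ge k}a_{i+1}\eta_i\le\eta_{k-1}.
\end{equation}
The first inequality shows that $D_k\subset\Gamma_k$. Applied at the largest index where two choices of digits differ, it also shows that they give different sums. So $D_k$ has exactly $P_k$ elements.

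\begin{corollary}\label{cor:decomposition}
$M=M_k-D_k$ for every $k\ge0$, the difference being taken pointwise.
\end{corollary}
\begin{proof}
We have $M_0=M$. If $k\notin R$, then $M_k=M_{k+1}$. If $k\in R$, Lemma \ref{lem:progression} shows that $M_k$ is a union of maximal progressions and that $M_{k+1}$ consists of their last terms. Hence $M_k=M_{k+1}-\{0,\delta_k,\ldots,a_{k+1}\delta_k\}$.
\end{proof}

\begin{proposition}\label{prop:point}
Modulo one, $M_{k+1}$ lies in a single open interval of length $\eta_k$. The set $\bigcap_kM_k$ is not empty, and each of its points lies over $x^*$.
\end{proposition}
\begin{proof}
Let $x\in M_{k+1}$. Since $S_1(x)>0$, we may take $0<x<\beta$, and then $u_0=v_0=0$. For $i\le k$ we have $S_{q_i}(x-\delta_i)\le0<S_{q_i}(x)$. So $x$ turns at level $i$, and $0<S_{q_i}(x)\le1$ by Lemma \ref{lem:turn}. This means that $n_i=\lfloor q_i\beta\rfloor$. By Proposition \ref{prop:recursion}, the numbers $u_k$ and $v_k$ are then the same for all such $x$, and \eqref{eq:locate} gives the first assertion.

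The sets $M_k$ are closed and decreasing. They are nonempty by Lemma \ref{lem:nonempty} and Corollary \ref{cor:decomposition}, so they have a common point. By \eqref{eq:locate} and Proposition \ref{prop:recursion}, any common point lies over
\[\beta-\lim_{k\to\infty}v_k=\beta-\sum_{k\text{ even}}c_k\delta_k.\]
Put $t_k=\{q_k\beta\}$, so that $t_{-1}=0$. Since $n_k=q_k\beta-t_k$, we have $c_k=a_{k+1}t_k+t_{k-1}-t_{k+1}$. Rearranging absolutely convergent series and using \eqref{eq:cf},
\[\sum_{k\text{ even}}c_k\delta_k=\sum_{k\text{ even}}a_{k+1}t_k\delta_k+\sum_{k\text{ odd}}t_k(\delta_{k+1}-\delta_{k-1})=\sum_{k=0}^\infty a_{k+1}t_k\delta_k.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:K}
The projection of $M$ to $X$ is $K$.
\end{corollary}
\begin{proof}
Both sets are compact. For each $k\ge1$, both contain $x^*-D_k$ and lie within distance $\eta_{k-1}$ of it. For the projection of $M$ this follows from Corollary \ref{cor:decomposition} and Proposition \ref{prop:point}, and for $K$ it follows from \eqref{eq:telescope}. So both equal the closure of $\bigcup_k(x^*-D_k)$.
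\end{proof}

\section{Proof of Theorem \ref{thm:structure}}

Since the target is closed, $S_n(x)\ge S_n(x^\pm)$ for $n\ge1$. Corollary \ref{cor:K} therefore gives $K\subset H_{\theta,\beta}$.

Let $\xi\in\bigcap_kM_k$, and suppose that $S_n(\xi)=0$ for some $n\ge1$. Choose $k\notin R$ with $q_{k-1}\ge n$. Then $\xi+n\theta\in M=M_{k+1}-D_{k+1}$, and $D_{k+1}=D_k\subset\Gamma_k$. Hence $\xi+n'\theta\in M_{k+1}$ for some $n'$ with $n\le n'<n+q_k\le q_{k+1}$. Modulo one, $\xi$ and $\xi+n'\theta$ are split points of the same sign in an open interval of length $\eta_k$. So $n'\theta$ is at distance less than $\eta_k$ from an integer, contradicting \eqref{eq:sep} for $\Gamma_{k+1}$. Thus $x^*$ is strictly heavy.

It remains to locate the heavy points that are not lowest. We use the Denjoy--Koksma inequality: the sum of a mean zero function along $q_k$ consecutive points of an orbit is bounded in absolute value by its variation. Here it reads $|S_{q_k}|\le2$.

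\begin{lemma}\label{lem:threshold}
Let $x\notin M$ be a split point with $S_n(x)\ge0$ for all $n\ge1$, and put $h=-\inf_{n\in\Z}S_n(x)$. Then $0<h\le2$. For each $\epsilon\in(0,h/2)$ there is a point $y$ in the orbit of $x$ which, for all large $k$, turns at level $k$ and satisfies
\begin{equation}\label{eq:threshold}
n_k(y)<q_k\beta+\epsilon<q_k\beta+h-\epsilon<n_k(y)+1.
\end{equation}
\end{lemma}
\begin{proof}
We have $h>0$ because $x\notin M$. For $0<n\le q_k$,
\[S_{-n}(x)=S_{q_k-n}(x)-S_{q_k}(x-n\theta)\ge-2,\]
so $h\le2$. Choose $n\ge1$ with $S_{-n}(x)<-h+\epsilon$ and let $y=x-n\theta$. Then $S_j(y)=S_{j-n}(x)-S_{-n}(x)$ exceeds $-\epsilon$ for all $j\in\Z$, and exceeds $h-\epsilon$ for $j\ge n$. So whenever $q_k\ge n$,
\[S_{q_k}(y-\delta_k)=-S_{-q_k}(y)<\epsilon<h-\epsilon<S_{q_k}(y).\]
Thus $y$ turns at level $k$. By Lemma \ref{lem:turn}, the outer terms equal $n_k(y)-q_k\beta$ and $n_k(y)+1-q_k\beta$.
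\end{proof}

Let $x$ and $x'$ be two split points as in the lemma. Apply it to both with the same small $\epsilon$, obtaining $y$ and $y'$. For all large $k$, both turn at level $k$ and
\[n_k(y)=\lfloor q_k\beta+\epsilon\rfloor=n_k(y').\]
By Proposition \ref{prop:recursion}, the difference $u_k(y)-u_k(y')\in\Gamma$ is eventually constant. By \eqref{eq:locate}, $y$ and $y'$ lie over the limits of $-u_{2k}(y)$ and $-u_{2k}(y')$. These limits differ by an element of $\Gamma$. So all heavy split points outside $M$ lie over one orbit.

Suppose that $\beta\notin\Gamma$. No orbit contains both $0$ and $\beta$, so every $x\in X$ has the same sums as one of $x^+$ and $x^-$. Every point of $H_{\theta,\beta}\setminus K$ is then the projection of a heavy split point outside $M$, and these projections lie in one orbit.

Suppose instead that $\beta\in\Gamma$. At split points $f(x)=\{x-\beta\}-\{x\}$. As $\beta$ is a multiple of $\theta$ modulo one, this can be written as $F(x+\theta)-F(x)$ with $F$ piecewise linear. If a split point $x$ is heavy, then $F(x)\le F(x+n\theta)$ for all $n\ge0$. The forward orbit is dense, so $x$ minimizes $F$ over all split points, and $x\in M$. Off the orbit of $0$, the points $x$ and $x^\pm$ have the same sums. Hence $H_{\theta,\beta}\setminus K$ lies in the orbit of $0$.

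Finally let $\beta$ be rational with denominator $m$, so that $\beta\notin\Gamma$, and let $x\notin M$ be a heavy split point. The sums $S_n(x)$ lie in $\frac1m\Z$ and are bounded below. They have a negative minimum, attained for the last time at some index $-n<0$. Then $y=x-n\theta$ is lowest and $S_j(y)>0$ for all $j\ge1$. So $y\in\bigcap_kM_k$, and $x$ lies over $x^*+n\theta$. This completes the proof. \qed

\begin{corollary}\label{cor:single}
If the sequence $(q_k\beta)$ is dense modulo one, then $H_{\theta,\beta}=\{x^*\}$.
\end{corollary}
\begin{proof}
Density implies that $\beta$ is irrational, so $K=\{x^*\}$. It also implies that $\beta\notin\Gamma$, since otherwise $q_k\beta\to0$ modulo one. A second heavy point would thus give a split point as in Lemma \ref{lem:threshold}. By \eqref{eq:threshold}, $q_k\beta$ would then eventually avoid $[\epsilon-h,-\epsilon]$ modulo one.
\end{proof}

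For rational $\beta$, Ying and Zheng \cite{YZ} decided when the sums along the orbit of $0$ are bounded below. We obtain an answer for every starting point.

\begin{corollary}
If $\beta$ is rational, then $\inf_{n\ge0}S_n(x)>-\infty$ if and only if $x\in K+\Z\theta$.
\end{corollary}
\begin{proof}
A finite infimum is attained at some $n$, and then $x+n\theta\in H_{\theta,\beta}\subset K+\Z\theta$. The converse follows from $K\subset H_{\theta,\beta}$ and \eqref{eq:cocycle}.
\end{proof}

\section{Proof of Theorem \ref{thm:dimension}}

Here $R=\{k\ge0:m\mid q_k\}$. By Theorem \ref{thm:structure} and \eqref{eq:cf}, the formula to be proved is
\[\dim_HK=s_0,\qquad\text{where}\quad s_0=\liminf_{k\to\infty}\frac{\log P_k}{-\log\eta_{k-1}}.\]
We regard $K$ as a subset of $\R$, which does not affect its dimension. By \eqref{eq:telescope}, $K$ is the union of $P_k$ translates of one set of diameter at most $\eta_{k-1}$, the translations being the elements of $-D_k$. This gives $\dim_HK\le s_0$. Also $s_0\le1$, since $P_k\le q_k$.

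For the lower bound, choose the digits $j_k$ independently and uniformly, and let $\mu$ be the resulting probability measure on $K$. The elements of $D_k\subset\Gamma_k$ are at least $\eta_{k-1}$ apart. So an interval $J$ of length $\rho$ meets at most $2+\rho/\eta_{k-1}$ of the translates, and
\begin{equation}\label{eq:mass}
\mu(J)\le\frac{2+\rho/\eta_{k-1}}{P_k}\qquad\text{for every }k.
\end{equation}
Let $0<s<s_0$, so that $P_k\ge\eta_{k-1}^{-s}$ for all large $k$. For small $\rho$, choose $k$ with $\eta_k\le\rho<\eta_{k-1}$. If $k\notin R$, then $P_k=P_{k+1}$, and \eqref{eq:mass} gives
\[\mu(J)\le\frac3{P_{k+1}}\le3\eta_k^s\le3\rho^s.\]
If $k\in R$, then $\eta_kP_{k+1}=(a_{k+1}+1)\eta_kP_k>\eta_{k-1}P_k$, and \eqref{eq:mass} at level $k+1$ gives
\[\mu(J)\le\frac{3\rho}{\eta_kP_{k+1}}\le\frac{3\rho}{\eta_{k-1}P_k}\le3\rho\,\eta_{k-1}^{s-1}\le3\rho^s.\]
The mass distribution principle \cite[Chapter 4]{Falconer} yields $\dim_HK\ge s$, which proves the formula.

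For the last assertion we use the identity
\begin{equation}\label{eq:matrices}
\begin{pmatrix}0&1\\1&a_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&a_k\end{pmatrix}=\begin{pmatrix}p_{k-1}&p_k\\q_{k-1}&q_k\end{pmatrix}.
\end{equation}
Fix $d\in[0,1]$ and any initial block of partial quotients. Its matrix has finite order modulo $m$. So by repeating the block we reach an index $k$, beyond the first copy, with $m\mid q_k$. Continue the expansion after $a_k$ by
\[a_{k+2i-1}=\lceil i^d\rceil,\qquad a_{k+2i}=m\lceil i^{1-d}\rceil\qquad(i\ge1).\]
The elements of $R$ from $k$ onward are then $k,k+2,k+4,\ldots$. For $j=k+2n$ or $j=k+2n+1$ we get
\[\log P_j=d\,n\log n+O(n),\qquad\log q_j=n\log n+O(n).\]
So the dimension is $d$. As the initial block was arbitrary, such $\theta$ are dense. \qed

\section{Proof of Theorem \ref{thm:typical}}

First let $\beta$ be rational with denominator $m$. Let $G$ be the group of $2\times2$ matrices over $\Z/m\Z$ with determinant $\pm1$. We use the following result of \cite{JL}; see also \cite{Borda}.

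\begin{theoremJL}
The transformation
\[(\theta,g)\mapsto\left(\{1/\theta\},\ g\begin{pmatrix}0&1\\1&a_1(\theta)\end{pmatrix}\right)\]
of $(0,1)\times G$ preserves the product of the Gauss measure $d\theta/((1+\theta)\log2)$ with the uniform probability measure on $G$, and is ergodic for it.
\end{theoremJL}

Let $\Phi(\theta,g)=\log(a_1(\theta)+1)$ if the lower right entry of $g$ is zero, and $\Phi(\theta,g)=0$ otherwise. By \eqref{eq:matrices}, the $k$-th ergodic sum of $\Phi$ at $(\theta,\mathrm{Id})$ is $\log P_k$.

The group $G$ acts transitively on the $m^2\prod_{p\mid m}(1-p^{-2})$ pairs $(r,r')$ of residues with $\gcd(r,r',m)=1$. So the bottom row of a uniformly chosen $g$ is uniformly distributed among these pairs. Exactly $m\prod_{p\mid m}(1-p^{-1})$ of them have $r'=0$, which is a proportion $1/\psi(m)$. The Gauss measure of $\{a_1+1=n\}$ is $\log(n^2/(n^2-1))/\log2$. Hence $\Phi$ is integrable. The set $(0,1)\times\{\mathrm{Id}\}$ has positive measure, so the ergodic theorem gives, for almost every $\theta$,
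\[\lim_{k\to\infty}\frac{\log P_k}k=\frac1{\psi(m)\log2}\sum_{n=2}^\infty\log n\,\log\frac{n^2}{n^2-1}.\]
By L\'evy's theorem, $(\log q_k)/k\to\pi^2/(12\log2)$ for almost every $\theta$. Theorem \ref{thm:dimension} now gives the stated dimension.

Next let $\beta$ be irrational. By Corollary \ref{cor:single}, it suffices to show that $(q_k\beta)$ is dense modulo one for almost every $\theta$. We use the classical theorem of \cite{DS}, in which $\varphi$ is Euler's function.

\begin{theoremDS}
Let $0\le\omega(q)\le1/2$ and $\sum_q\omega(q)=\infty$. Suppose that for some $\kappa>0$ and infinitely many $N$,
\[\sum_{q\le N}\omega(q)\frac{\varphi(q)}q\ge\kappa\sum_{q\le N}\omega(q).\]
Then for almost every $\theta$ there are infinitely many reduced fractions $p/q$ with $|q\theta-p|<\omega(q)$.
\end{theoremDS}

Fix an open interval $J\subset(0,1)$ with rational endpoints. The set $Q=\{q\ge1:\{q\beta\}\in J\}$ has density $|J|$. Put $\omega(q)=1/(2q)$ on $Q$ and $\omega(q)=0$ elsewhere. Since $\sum_{q\le N}q/\varphi(q)=O(N)$, the integers with $\varphi(q)<\epsilon q$ have upper density $O(\epsilon)$. For small $\epsilon$, the set of $q\in Q$ with $\varphi(q)\ge\epsilon q$ therefore has positive lower density. Both sums in the theorem are thus of exact order $\log N$, and the theorem applies.

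By Legendre's criterion, a reduced fraction with $|q\theta-p|<1/(2q)$ is a convergent. So for almost every $\theta$ we have $\{q_k\beta\}\in J$ for infinitely many $k$. There are countably many choices of $J$, and the proof is complete. \qed

\begin{proof}[Proof of Corollary \ref{cor:half}]
We have $\psi(2)=3$, which gives the formula for $c$. Expanding the second logarithm shows that the series equals $-\sum_{j\ge1}\zeta'(2j)/j=0.977189\ldots$.

By Theorem \ref{thm:structure}, the unique strictly heavy point is $x^*$. Here $\{q_k/2\}$ is $1/2$ for odd $q_k$ and $0$ for even $q_k$. By \eqref{eq:cf}, $\sum_{k\ge0}a_{k+1}\delta_k=-\delta_{-1}-\delta_0=1-\theta$. Hence
\[x^*=\frac12-\frac12\Big(1-\theta-\sum_{q_k\text{ even}}a_{k+1}\delta_k\Big).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:unions}}

In this section $S_n$ denotes the sums of $\chi_A-|A|$ at ordinary points of $X$. Altering $A$ at its endpoints affects only finitely many orbits, so we may assume that $\chi_A$ is right continuous. Let $V$ be the number of endpoints. We claim that the sets
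\[U_0=\{x:S_n(x)\ge0\text{ for all }n\in\Z\},\qquad U_g=\{x:S_n(x)\ge g\text{ for all }n\ge1\},\]
where $g>0$, are finite.

Let $q=q_k$. The points $e-i\theta$, where $e$ is an endpoint of $A$ and $-q\le i<q$, cut $X$ into arcs which we take to contain their left endpoints. Every $S_n$ with $|n|\le q$ is constant on each arc, and the maximal length of an arc tends to zero as $k\to\infty$. The left endpoints lie on $2V$ orbit segments of length $q$. So if a union $W$ of arcs contains at most $L$ points of every orbit segment of length $q$, then $W$ consists of at most $2VL$ arcs.

Take first $W=\{x:S_n(x)\ge0\text{ for }|n|\le q\}\supset U_0$. If $x$ and $x+n\theta$ both belong to $W$ with $0<n<q$, then $S_n(x)=0$. This is impossible since $|A|$ is irrational, so we may take $L=1$.

Take next $W=\{x:S_n(x)\ge g\text{ for }1\le n\le q\}\supset U_g$. Suppose that the orbit of $x$ visits $W$ at times $0=i_1<\cdots<i_L<q$. Cutting the sum at these times gives $S_q(x)\ge Lg$. So $L\le V/g$ by the Denjoy--Koksma inequality.

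Each of $U_0$ and $U_g$ is thus covered by a bounded number of arbitrarily short arcs, which proves the claim.

Now let $x\notin U_0$ be heavy, and let $n\ge1$ be minimal with $S_{-n}(x)<0$. For every $j\ge1$,
\[S_j(x-n\theta)=S_{j-n}(x)-S_{-n}(x)\ge-S_{-n}(x)>0.\]
Hence every heavy point lies in the forward orbit of the countable set $U_0\cup\bigcup_{r\ge1}U_{1/r}$. \qed

We do not determine the dimension for unions of several intervals with rational total length.

\section{Examples}

\begin{example}
Let $\beta=1/2$. For $\theta=\sqrt2-1=[2,2,\ldots]$, the set $R$ consists of the odd indices. So $x^*=0$, and the dimension is $\log3/\log(3+2\sqrt2)$. For $\theta=\sqrt2/2=[1,2,2,\ldots]$, every $q_k$ is odd. So $K=\{\theta/2\}$, and the heavy set lies in the forward orbit of $\theta/2$. Both results agree with the computations by renormalization in \cite{Ralston}.
\end{example}

\begin{example}
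Let $\theta=(\sqrt5-1)/2=[1,1,\ldots]$, so that $q_k$ is the Fibonacci number $F_{k+1}$. Let $z(m)$ be the least $j\ge1$ with $m\mid F_j$. Then $m\mid q_k$ exactly when $z(m)\mid k+1$. For every $\beta$ with denominator $m$,
\[\dim_HH_{\theta,\beta}=\frac{\log2}{z(m)\log\frac{1+\sqrt5}2}.\]
This is about $0.480$ for $m=2$ and about $0.360$ for $m=3$. For this $\theta$, the heavy set has positive dimension for every rational length and is countable for every irrational length.
\end{example}

\begin{example}
Let $\theta=e-2=[1,2,1,1,4,1,1,6,\ldots]$, for which $\dim_HH_{\theta,1/2}=0$ by \cite{Ralston}. In contrast,
\[\dim_HH_{\theta,1/7}=\frac27.\]
Indeed, $a_{3n-1}=2n$ and all other partial quotients equal one. The denominators $Q_n=q_{3n-2}$ that precede the large quotients satisfy $Q_1=1$, $Q_2=7$ and $Q_{n+1}=(4n+2)Q_n+Q_{n-1}$. Modulo $7$ they begin
\[1,\ 0,\ 1,\ 0,\ 1,\ 1,\ -1,\ -1,\ 0.\]
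So $Q_{n+7}\equiv-Q_n$, and $7\mid Q_n$ exactly when $n\equiv2$ or $4\pmod7$. For $3n\le k<3n+3$ this gives $\log P_k=\frac27n\log n+O(n)$ and $\log q_k=n\log n+O(n)$, and Theorem \ref{thm:dimension} applies.
\end{example}

\end{document}
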